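\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools,bbm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\1}{\mathbbm 1}
\newcommand{\dd}{\mathrm d}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathfrak p}
\renewcommand{\a}{\mathfrak a}
\newcommand{\kk}{{\boldsymbol\kappa}}
\newcommand{\kc}{\overline\kappa_{\rm cr}}

\title{Global equality of large deviation rate functions for a continuous-time directed polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

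\begin{abstract}
We study the endpoint of a continuous-time directed polymer in a L\'evy environment on $\Z^d$, $d\ge3$. Its large deviation rate function is known to equal that of the random walk near the origin when the jump rate $\kappa$ exceeds the critical value $\kc$. We prove that the two functions are equal on all of $\R^d$ when $\kappa\ge\frac{d+2}{\sqrt{8d}}\kc$. In dimension three this factor is less than $1.021$. Under a mild moment assumption, we also determine the rate function outside a compact set for every $\kappa>0$. There it equals the random walk rate function if $\kappa\ge\kc$, and is strictly smaller otherwise. Whether the factor can be replaced by one remains open.
\end{abstract}

\maketitle

\section{Introduction}

In dimension $d\ge3$, a directed polymer in a random environment is diffusive when the disorder is weak and localized when it is strong; see \cite{Comets}. This article concerns the large deviations of its endpoint in a continuous-time model with L\'evy noise. Fukushima and Junk \cite{FJ} showed that, in the interior of the weak disorder phase, the rate function is that of the free random walk in a neighborhood of the origin. Our purpose is to remove the restriction to a neighborhood, and to treat the critical point and the strong disorder phase as well.

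Let $\sigma\ge0$, and let $\rho$ be a measure on $[-1,\infty)$ with finite mass $|\rho|$ and finite first moment. We assume that $\sigma>0$ or $\rho(\{r\ne0\})>0$. The environment $(\omega,\P)$ consists of standard Brownian motions $B_y$ and Poisson point processes $N_y$ on $\R_+\times[-1,\infty)$ with intensity $\dd s\,\rho(\dd r)$, for $y\in\Z^d$, all independent. The Hamiltonian of a right-continuous step function $\gamma\colon[0,t]\to\Z^d$ is defined by
\[
e^{H_t(\omega,\gamma)}=\exp\Big(\sigma\int_0^t\dd B_{\gamma(s)}(s)\Big)\prod_{(s,r)\in N_{\gamma(s)},\ s\le t}(1+r).
\]
Atoms with $r=-1$ are hard obstacles. With $\a\coloneqq\sigma^2/2+\int r\rho(\dd r)$, the weight $w_t(\gamma)\coloneqq e^{H_t(\omega,\gamma)-\a t}$ has mean one, and its law does not depend on $\gamma$.

For $\kk=(\kappa_e)_{|e|_1=1}\in(0,\infty)^{2d}$, let $(X,P^\kk)$ be the walk that starts at the origin and jumps by $e$ at rate $\kappa_e/(2d)$. Set
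\[
Z_t^\kk\coloneqq E^\kk[e^{H_t(\omega,X)}],\qquad W_t^\kk\coloneqq e^{-\a t}Z_t^\kk,\qquad
\mu^\kk_{\omega,t}(\dd X)\coloneqq\frac{e^{H_t(\omega,X)}}{Z^\kk_t}P^\kk(\dd X).
\]
A scalar $\kappa$ in place of $\kk$ means $\kk=(\kappa,\dots,\kappa)$. Under $P^\kappa$, the cumulant generating function of $X_1$ is $\Lambda^\kappa(\lambda)=\frac\kappa d\sum_i(\cosh\lambda_i-1)$. Its Legendre transform $I^\kappa$ is the rate function of the free walk. We rely on the following facts.

\begin{thmx}[{\cite[Theorems A and B]{FJ}}]\label{thm:known}
\begin{enumerate}
\item[(i)] For each $\kk\in(0,\infty)^{2d}$ there is $\p(\kk)\in(-\infty,\a]$ such that $\frac1t\E[\log Z^\kk_t]\to\p(\kk)$, and $\frac1t\log Z_t^\kk\to\p(\kk)$ almost surely.
\item[(ii)] There is $\kc\in(0,\infty]$ such that $\p(\kappa)=\a$ if and only if $\kappa\ge\kc$.
\item[(iii)] Almost surely, $\mu^\kappa_{\omega,t}(X_t/t\in\cdot)$ satisfies a large deviation principle whose rate function $J^\kappa$ is deterministic, good and convex.
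\end{enumerate}
\end{thmx}

The result that we improve is the following.

\begin{thmx}[{\cite{FJ}}]\label{thm:FJ}
Let $d\ge3$. If $\kappa\ge\kc$, then $J^\kappa\ge I^\kappa$. If $\kappa>\kc$, then $J^\kappa=I^\kappa$ near the origin.
\end{thmx}

Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $d\geq3$ and $\kappa>0$.
\begin{enumerate}
\item[(i)] If $\kappa\ge\frac{d+2}{\sqrt{8d}}\,\kc$, then $J^\kappa(x)=I^\kappa(x)$ for all $x\in\R^d$.
\item[(ii)] For any $\kappa$, the identity
\begin{equation}\label{eq:identity}
J^\kappa(x)=I^\kappa(x)-\big(\a-\p(\kappa)\big)
\end{equation}
holds at every $x$ such that
\begin{equation}\label{eq:region}
\sqrt{\kappa^2+d^2x_i^2}-\frac{d-2}{d+2}\,d|x_i|\ge\kc\qquad\text{for }i=1,\dots,d.
\end{equation}
In particular, if $\kappa\ge\kc$, then $J^\kappa(x)=I^\kappa(x)$ whenever every non-zero coordinate of $x$ has modulus at least $\frac{d^2-4}{4d^2}\kappa$.
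\item[(iii)] Assume $\int|r|^q\rho(\dd r)<\infty$ for some $q>1+2/d$. Then, for any $\kappa$, \eqref{eq:identity} holds outside a compact set. Outside that set, $J^\kappa=I^\kappa$ if $\kappa\ge\kc$, and $J^\kappa<I^\kappa$ if $\kappa<\kc$.
\end{enumerate}
\end{theorem}

The factor in (i) is less than $1.021$ for $d=3$ and less than $1.061$ for $d=4$. The proof in \cite{FJ} gives equality under \eqref{eq:region} with $\frac{d-2}{d+2}$ replaced by $1$. That condition defines a bounded cube, which shrinks to the origin as $\kappa\downarrow\kc$. It was anticipated in \cite{FJ} that $J^\kappa$ exceeds $I^\kappa$ in strong disorder. Parts (ii) and (iii) show that the opposite happens far from the origin. The assumption in (iii) is close to minimal: by Proposition~\ref{prop:moments}~(i) below, $\kc<\infty$ forces $\rho$ to have all moments of order less than $1+2/d$.

In discrete time, equality near the origin was proved in the $L^2$ phase in \cite[Theorem 6.1]{RAS} and \cite[Exercise 9.1]{Comets}, and beyond that phase in \cite{JunkLLT}; see \cite{JunkStab} for related models. Global equality is false there, because the walk reaches an extreme velocity along a single path. In fact, Junk and Lacoin \cite{JL26} expect every non-zero drift to shrink the weak disorder phase of the discrete-time model. In continuous time, an exponential tilt lowers the jump rate in one direction but raises it by a larger amount in the opposite direction. The comparison in \cite{JunkComp}, on which Theorem~\ref{thm:FJ} rests, cannot use this gain. Our new ingredient, Theorem~\ref{thm:comp}, allows one rate to compensate for the other.

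\begin{remark}\label{rem:open}
We conjecture that $J^\kappa\equiv I^\kappa$ if and only if $\kappa\ge\kc$. When $\kc<\infty$, the ``only if'' part follows from (ii). We have not proved the ``if'' part for $\kc\le\kappa<\frac{d+2}{\sqrt{8d}}\kc$. Under the assumption of (iii), only a bounded set of $x$ is left undecided. The range of undecided $\kappa$ is narrow in low dimensions, but the factor grows like $\sqrt{d/8}$. See also Remarks~\ref{rem:p} and~\ref{rem:limit}.
\end{remark}

\section{Proof of the main result}

We begin by comparing walks whose jump rates are not ordered. The translation invariance used in the proof is the idea behind \cite{JunkComp}, which treats the case where $\kappa'_e\ge\kappa_e$ for all $e$.

\begin{theorem}\label{thm:comp}
Let $p\in(1,2]$, and let $\kk,\kk'\in(0,\infty)^{2d}$ satisfy
\begin{equation}\label{eq:trade}
\kappa'_e+(p-1)\kappa'_{-e}\ge\kappa_e+(p-1)\kappa_{-e}\qquad\text{for all }|e|_1=1.
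\end{equation}
Then $\E[(W_t^{\kk'})^p]\le\E[(W_t^{\kk})^p]$ for all $t>0$.
\end{theorem}

\begin{proof}
We may assume that the right-hand side is finite. Since $W_t^\kk\ge P^\kk(X\equiv0\text{ on }[0,t])\,w_t(0)$, the norm $c\coloneqq\|w_t(\gamma)\|_p$, which does not depend on $\gamma$, is finite.

Let $\Gamma$ be the additive group of right-continuous step functions $[0,t]\to\Z^d$ that start at $0$. For a finite signed measure $\nu$ on $\Gamma$, Minkowski's inequality gives $\|\int w_t\,\dd\nu\|_p\le c\|\nu\|_{\rm TV}$. Put $\gamma_{s,e}\coloneqq e\1_{[s,t]}$. The jumps of the walk form a Poisson process, so in the commutative convolution algebra of measures on $\Gamma$,
\[
P^\kk=\exp_*\Big(\sum_e\kappa_e\pi_e\Big),\qquad\text{where }\pi_e\coloneqq\frac1{2d}\int_0^t(\delta_{\gamma_{s,e}}-\delta_0)\,\dd s.
\]
Hence $\kk\mapsto P^\kk$ is $C^1$ in total variation, with partial derivatives $P^\kk*\pi_e$. The map $f\mapsto\E[|f|^p]$ is $C^1$ on $L^p$. Writing $V(\gamma)\coloneqq E^\kk[w_t(X+\gamma)]$, we obtain on all of $(0,\infty)^{2d}$
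\begin{equation}\label{eq:derivative}
\frac{\partial}{\partial\kappa_e}\E[(W_t^\kk)^p]=-\frac p{2d}\int_0^tD_e(s)\,\dd s,\qquad
D_e(s)\coloneqq\E[V(0)^p]-\E[V(0)^{p-1}V(\gamma_{s,e})].
\end{equation}

Fix $s$ and $e$, and set $U=V(0)$ and $U'=V(\gamma_{s,e})$. Translating the environment after time $s$ by $e$ preserves its law. Therefore $(V(0),V(\gamma_{s,-e}))$ has the same law as $(U',U)$, and
\[
D_e=\E[U^p]-\E[U^{p-1}U'],\qquad D_{-e}=\E[U^p]-\E[U(U')^{p-1}].
\]
The weighted arithmetic--geometric mean inequality gives
\[
U(U')^{p-1}=(U^p)^{2-p}(U^{p-1}U')^{p-1}\le(2-p)U^p+(p-1)U^{p-1}U'.
\]
Taking expectations, and repeating the argument with $-e$ in place of $e$, we get
\begin{equation}\label{eq:key}
D_{-e}\ge(p-1)D_e,\qquad D_e\ge(p-1)D_{-e}.
\end{equation}
It follows that
\[
(D_e,D_{-e})=u\,(1,p-1)+u'(p-1,1)\qquad\text{for some }u,u'\ge0.
\]
Indeed, for $p<2$ the unique solution $(u,u')$ of this system is non-negative by \eqref{eq:key}. For $p=2$ we have $D_e=D_{-e}=\frac12\E[(U-U')^2]$.

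Now \eqref{eq:trade} implies $(\kappa'_e-\kappa_e)D_e+(\kappa'_{-e}-\kappa_{-e})D_{-e}\ge0$, at whichever rates the $D_{\pm e}$ are evaluated. By \eqref{eq:derivative}, the $p$-th moment is non-increasing along the segment from $\kk$ to $\kk'$.
\end{proof}

To pass between moments and the free energy we use two propositions, both proved in the appendix. The first is a continuous-time counterpart of discrete-time results of Junk and Lacoin \cite{JL24,JLtail,JL25}; see also \cite[Section 2]{Lacoin25}. It needs no moment assumption beyond the standing one.

\begin{proposition}\label{prop:moments}
Let $\kk\in(0,\infty)^{2d}$.
\begin{enumerate}
\item[(i)] If $\p(\kk)=\a$, there is $C$ such that $\P(W_t^\kk>u)\le Ct\,u^{-1-2/d}$ for all $t\in\N$ and $u>0$. In particular, $\E[(W^\kk_t)^p]=O(t)$ for every $p\in(1,1+2/d)$.
\item[(ii)] If $\p(\kk)<\a$, then $\limsup_{t\to\infty,\,t\in\N}\frac1t\log\E[(W_t^\kk)^p]>0$ for every $p>1$.
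\end{enumerate}
\end{proposition}

For $\lambda\in\R^d$, let $\kk(\lambda)\coloneqq(\kappa e^{\langle\lambda,e\rangle})_{|e|_1=1}$.

\begin{proposition}\label{prop:large}
Let $d\ge3$ and $\kappa>0$, and assume $\int|r|^q\rho(\dd r)<\infty$ for some $q\in(1+2/d,2]$. Then $\sup_t\E[(W_t^{\kk(\lambda)})^q]<\infty$ for all sufficiently large $|\lambda|$.
\end{proposition}

We also record a change of measure. If $n_e$ is the number of jumps by $e$ up to time $t$, then on $[0,t]$
\begin{equation}\label{eq:density}
\frac{\dd P^\kk}{\dd P^1}=\exp\Big(t-\frac t{2d}\sum_e\kappa_e\Big)\prod_e\kappa_e^{n_e}.
\end{equation}
By H\"older's inequality, $\p(\kk)+\frac1{2d}\sum_e\kappa_e$ is therefore a convex function of $(\log\kappa_e)_e$. Since it is finite, $\p$ is continuous on $(0,\infty)^{2d}$.

\begin{corollary}\label{cor:free}
Let $d\ge3$ and $\kk\in(0,\infty)^{2d}$. If $d\kappa_e+2\kappa_{-e}\ge(d+2)\kc$ for all $|e|_1=1$, then $\p(\kk)=\a$.
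\end{corollary}

\begin{proof}
By continuity of $\p$, we may assume that all the inequalities are strict. Then there is $p\in(1,1+2/d)$ with $\kappa_e+(p-1)\kappa_{-e}\ge p\kc$ for all $e$. Since $\p(\kc)=\a$, Theorem~\ref{thm:comp} and Proposition~\ref{prop:moments}~(i) give
\[
\E[(W_t^\kk)^p]\le\E[(W_t^{\kc})^p]=O(t).
\]
Proposition~\ref{prop:moments}~(ii) then excludes $\p(\kk)<\a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As in \cite{FJ}, \eqref{eq:density} and Theorem~\ref{thm:known}~(i) show that for each $\lambda\in\R^d$, almost surely,
\[
\widehat\Lambda^\kappa(\lambda)\coloneqq\lim_{t\to\infty}\frac1t\log\mu^\kappa_{\omega,t}[e^{\langle\lambda,X_t\rangle}]=\Lambda^\kappa(\lambda)+\p(\kk(\lambda))-\p(\kappa).
\]
This is finite for every $\lambda$, so Varadhan's lemma \cite[Theorem 4.3.1]{DZ} applies and identifies $\widehat\Lambda^\kappa$ as the Legendre transform of $J^\kappa$. As $J^\kappa$ is convex and lower semicontinuous, it is in turn the Legendre transform of $\widehat\Lambda^\kappa$.

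Fix $x$, and let $\lambda$ be the solution of $\nabla\Lambda^\kappa(\lambda)=x$, that is, $\kappa\sinh\lambda_i=dx_i$. We claim that
\begin{equation}\label{eq:todo}
\p(\kk(\lambda))=\a\quad\Longrightarrow\quad\eqref{eq:identity}\text{ holds at }x.
\end{equation}
Indeed, $\widehat\Lambda^\kappa\le\Lambda^\kappa+\a-\p(\kappa)$ everywhere, with equality at $\lambda$. Any subgradient of the finite convex function $\widehat\Lambda^\kappa$ at $\lambda$ is thus a subgradient of $\Lambda^\kappa$ at $\lambda$, and so equals $x$. Consequently,
\[
J^\kappa(x)=\langle\lambda,x\rangle-\widehat\Lambda^\kappa(\lambda)=I^\kappa(x)-\a+\p(\kappa).
\]

The components of $\kk(\lambda)$ in the directions $\pm e_i$ are $\sqrt{\kappa^2+d^2x_i^2}\pm dx_i$. For these rates, the hypothesis of Corollary~\ref{cor:free} is exactly \eqref{eq:region}. Together with \eqref{eq:todo}, this proves the first claim of (ii).

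Write $c=\frac{d-2}{d+2}$, so that $1-c^2=\frac{8d}{(d+2)^2}$, and put $h(y)=\sqrt{\kappa^2+y^2}-cy$ for $y\ge0$. We have $h(y)\ge\kappa$ if $y=0$ or $y\ge\frac{2c\kappa}{1-c^2}=\frac{d^2-4}{4d}\kappa$. This gives the second claim of (ii). Moreover $\min h=\kappa\sqrt{1-c^2}$. Under the assumption of (i), therefore, \eqref{eq:region} holds for all $x$. Since also $\p(\kappa)=\a$, part (i) follows.

For (iii) we may assume $q\le2$. Propositions~\ref{prop:large} and~\ref{prop:moments}~(ii) give $\p(\kk(\lambda))=\a$ for all large $|\lambda|$, hence for all large $|x|$. We conclude by \eqref{eq:todo} and Theorem~\ref{thm:known}~(ii).
\end{proof}

\begin{remark}\label{rem:p}
Better integrability gives a better factor. Suppose that $\E[(W_t^{\kappa_0})^p]$ grows subexponentially for some $p\in(1,2]$. Since $e^{u}+(p-1)e^{-u}\ge2\sqrt{p-1}$, the same proof shows that $J^\kappa\equiv I^\kappa$ for all $\kappa\ge\frac{p}{2\sqrt{p-1}}\kappa_0$. Taking $p=2$, we see that the conjecture in Remark~\ref{rem:open} holds throughout the $L^2$ phase, in every dimension $d\ge3$.
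\end{remark}

\begin{remark}\label{rem:limit}
By \eqref{eq:derivative}, the full conjecture would follow if, for some $p\in(1,1+2/d)$, we had $\kappa_e\int_0^tD_e\ge\kappa_{-e}\int_0^tD_{-e}$ whenever $\kappa_e\ge\kappa_{-e}$. The bound \eqref{eq:key} gives this only when $\kappa_e/\kappa_{-e}\ge1/(p-1)$. That bound cannot be improved using only the fact that $U$ and $U'$ have the same law. For example, let $U$ be uniform on $\{0,\frac1n,\dots,\frac{n-1}n\}$ and let $U'=U+\frac1n$ modulo $1$. Then $D_e/D_{-e}\to p-1$ as $n\to\infty$. Closing the gap in this way would require further information on the joint law of $(U,U')$.
\end{remark}

\section*{Appendix: Moments of the partition function}

The methods below come from the discrete-time theory. The coarse-graining is that of \cite{Lacoin10}, in a form close to \cite{BCT}, and the detection of a rare event along a size-biased path follows \cite{JL24,JL25}. The proof of Proposition~\ref{prop:large} combines size-biasing \cite{Birkner} with a fractional moment estimate, in the spirit of \cite{Viveros}.

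Fix $\kk$ and drop it from the notation. Let $v=E[X_1]$, let $\mathcal F_t$ be generated by the environment up to time $t$, and let $\theta_{s,y}$ denote the space-time shift. Constants may depend on $d,\kk,\sigma,\rho$. For $\ell\in\N$, put $Q_\ell=\{0,\dots,\ell-1\}^d$ and
\[
W^\nu\coloneqq\sum_{y\in Q_\ell}\nu(y)E[w_{\ell^2}(y+X)],\qquad\eta_\ell\coloneqq\sup_\nu\E\big[\sqrt{W^\nu}\,\big],
\]
where $\nu$ ranges over the probability measures on $Q_\ell$.

\begin{lemma}\label{lem:cg}
There is $\eta>0$ such that, if $\eta_\ell\le\eta$ for some $\ell$, then $\E[\sqrt{W_{n\ell^2}}\,]\le2^{-n}$ for all $n\in\N$, and hence $\p(\kk)<\a$.
\end{lemma}

\begin{proof}
Since $e^u-1-u\le u^2$ for $|u|\le1$, the expectations $E[\exp(\pm(X_{\ell^2}-\ell^2v)_i/\ell)]$ are bounded uniformly in $\ell$. Thus
\[
P(y+X_{\ell^2}\in\ell z+Q_\ell)\le Ce^{-|z-\ell v|_\infty}\qquad\text{for }y\in Q_\ell,\ z\in\Z^d.
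\]
Let $W^\nu(z)$ be the contribution to $W^\nu$ of the paths ending in $\ell z+Q_\ell$. By Jensen's inequality,
\[
\beta(z)\coloneqq\sup_\nu\E\big[\sqrt{W^\nu(z)}\,\big]\le\min\big\{\eta_\ell,Ce^{-|z-\ell v|_\infty/2}\big\}\le\sqrt{C\eta_\ell}\;e^{-|z-\ell v|_\infty/4}.
\]
We can therefore choose $\eta$, independently of $\ell$, so that $\eta_\ell\le\eta$ implies $\sum_z\beta(z)\le\frac12$.

Let $W(z_1,\dots,z_n)$ be the contribution to $W_{n\ell^2}$ of the paths with $X_{j\ell^2}\in\ell z_j+Q_\ell$ for all $j\le n$, and put $z_0=0$. By the Markov property, it is the product of $W(z_1,\dots,z_{n-1})$ and $W^\nu(z_n-z_{n-1})\circ\theta_{(n-1)\ell^2,\ell z_{n-1}}$, for an $\mathcal F_{(n-1)\ell^2}$-measurable $\nu$. Subadditivity of the square root and induction give
\[
\E\big[\sqrt{W_{n\ell^2}}\,\big]\le\sum_{z_1,\dots,z_n}\prod_{j=1}^n\beta(z_j-z_{j-1})\le2^{-n}.
\]
Finally, $\E[\log W_{n\ell^2}]\le-2n\log2$ by Jensen's inequality, so $\p(\kk)<\a$.
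\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moments}~(i)]
By Lemma~\ref{lem:cg}, $\eta_\ell>\eta$ for all $\ell$. Fix $t\in\N$ and $u>0$. Let $A=\{W_t>u\}$ and $b=\E[W_t\1_A]\le1$; we may assume $b>0$. For a constant $R\ge2$ chosen below, set $n=\lceil R/b\rceil$ and $\ell=\lceil\sqrt{nt}\,\rceil$. Define
\[
\mathcal A\coloneqq\big\{\theta_{jt,y}\omega\in A\text{ for some }0\le j<n\text{ and some }y\in\Z^d\text{ with }|y-jtv|_\infty\le R\ell\big\}.
\]
Since $n\le2R/b$ and $\ell\le2\sqrt{nt}$, a union bound gives
\begin{equation}\label{eq:union}
\P(\mathcal A)\le n(3R\ell)^d\,\P(A)\le C_R\,t^{d/2}b^{-1-d/2}\,\P(A).
\end{equation}

Fix $y\in Q_\ell$ and consider the probability measure $w_{\ell^2}(y+X)\,\P(\dd\omega)P(\dd X)$. Under it, $X$ has law $P$. Moreover, the events
\[
\{\theta_{jt,y+X_{jt}}\omega\in A\},\qquad0\le j<n,
\]
are independent and have probability $b$. To see this, consider for each $j$ the pair formed by the increments of $X$ on $(jt,(j+1)t]$ and the environment in that time interval, shifted by $y+X_{jt}$. These pairs are i.i.d.\ under $\P\otimes P$. The density is the product of one factor $w_t$ for each pair and an independent factor of mean one.

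If $\mathcal A$ fails, then either none of these $n$ events occurs, or $\sup_{s\le\ell^2}|X_s-sv|_\infty>(R-1)\ell$. By Doob's inequality and averaging over $y$, we get for every $\nu$
\[
\E[W^\nu\1_{\mathcal A^c}]\le(1-b)^n+\frac C{(R-1)^2}\le e^{-R}+\frac C{(R-1)^2}.
\]
Choose $R$ so that this is at most $\eta^2/4$. Since $\E[W^\nu]=1$, the Cauchy--Schwarz inequality yields
\[
\eta<\eta_\ell\le\sqrt{\P(\mathcal A)}+\sup_\nu\sqrt{\E[W^\nu\1_{\mathcal A^c}]}\le\sqrt{\P(\mathcal A)}+\eta/2.
\]
Thus $\P(\mathcal A)\ge\eta^2/4$, and \eqref{eq:union} gives $b^{1+d/2}\le Ct^{d/2}\P(A)$. Inserting $b\ge u\P(A)$ proves the tail bound. The moment bound follows by integrating over $u\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moments}~(ii)]
Let $W_1(y)=E[w_1(X)\1_{\{X_1=y\}}]$. We first show that there are $c_0,C>0$ such that
\begin{equation}\label{eq:link}
\P\big(W_1(y)\ge e^{-C\ell\log\ell}\big)\ge c_0\qquad\text{for all }\ell\ge2,\ y\in Q_\ell.
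\end{equation}
Fix a lattice path from $0$ to $y$ with $m=|y|_1\le d\ell$ steps. Let $G$ be the event that $X$ makes exactly these steps during $[0,1]$, the $k$-th of them in $(\frac{k-1}m,\frac km]$. Then $P(G)\ge e^{-C\ell\log\ell}$.

At any given time, the paths in $G$ occupy at most two sites. So with probability at least $e^{-2|\rho|}$, none of them meets a Poisson atom. Independently of this, the centered Gaussian variable $\xi=E[\int_0^1\dd B_{X_s}(s)\mid G]$ is non-negative with probability at least $\frac12$. On both events, Jensen's inequality gives $W_1(y)\ge P(G)e^{\sigma\xi-\a}\ge P(G)e^{-\a}$. This proves \eqref{eq:link}.

Write $\p(\kk)=\a-2c$ with $c>0$, and let $M_\ell=\max_{y\in Q_\ell}E[w_{\ell^2}(y+X)]$. If $y^*$ attains the maximum in $M_\ell\circ\theta_{1,0}$, then $W_{\ell^2+1}\ge W_1(y^*)\,M_\ell\circ\theta_{1,0}$. Both $y^*$ and $M_\ell\circ\theta_{1,0}$ are independent of $\mathcal F_1$. By \eqref{eq:link} and Theorem~\ref{thm:known}~(i),
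\[
c_0\,\P\big(M_\ell\ge e^{-c\ell^2/2}\big)\le\P\big(W_{\ell^2+1}\ge e^{-c\ell^2/2-C\ell\log\ell}\big)\longrightarrow0.
\]
Since $W^\nu\le M_\ell$ and $\E[W^\nu]=1$, it follows that
\[
\eta_\ell\le e^{-c\ell^2/4}+\P\big(M_\ell\ge e^{-c\ell^2/2}\big)^{1/2}\longrightarrow0.
\]
Lemma~\ref{lem:cg} thus applies for some $\ell$. With $\alpha=(p-1)/(p-\frac12)\in(0,1)$, H\"older's inequality gives
\[
1=\E[W_{n\ell^2}]\le\E\big[\sqrt{W_{n\ell^2}}\,\big]^\alpha\,\E[W_{n\ell^2}^p]^{1-\alpha}\le2^{-\alpha n}\,\E[W_{n\ell^2}^p]^{1-\alpha},
\]
which proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Here $P=P^{\kk(\lambda)}$. Choose $\alpha\in(2/d,q-1)$, put $k=(q-1)/\alpha>1$, and let $k'$ be the conjugate exponent. We have $\E[W_t^q]=E\big[\E^X[W_t^{q-1}]\big]$, where $\P^X\coloneqq w_t(X)\P$.

Fix $X$. Under $\P^X$, the Brownian increments along $X$ acquire the drift $\sigma$, and the atoms on $X$ form a Poisson process $\Pi$ with intensity $\dd s\,(1+r)\rho(\dd r)$. The rest of the environment is unchanged. For a second path $Y$, with $L=\int_0^t\1_{\{X_s=Y_s\}}\dd s$, this gives
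\[
\E^X[w_t(Y)\mid\Pi]\le e^{cL}\prod_{(s,r)\in\Pi}\big(1+r\1_{\{X_s=Y_s\}}\big),\qquad c\coloneqq\sigma^2+|\rho|.
\]
Let $E_Y$ denote expectation over $Y$ with law $P$. Since $q-1\le1$, the conditional Jensen inequality and H\"older's inequality yield
\begin{equation}\label{eq:holder}
\E^X[W_t^{q-1}]\le E_Y[e^{ck'L}]^{(q-1)/k'}\;\E^X\bigg[E_Y\Big[\prod_{(s,r)\in\Pi}\big(1+(1+r)^k\1_{\{X_s=Y_s\}}\big)\Big]^\alpha\bigg].
\end{equation}

Let $g(s)=\max_yP(X_s=y)$ and $S=\int_0^\infty g(s)^\alpha\dd s$. For $0=s_0<s_1<\dots<s_n$, the probability that $Y_{s_j}=X_{s_j}$ for all $j$ is at most $\prod_jg(s_j-s_{j-1})$. Expanding the exponential and using $g\le g^\alpha$, we get
\[
E_Y[e^{ck'L}]\le\sum_{n\ge0}(ck'S)^n.
\]
In the second factor of \eqref{eq:holder}, we expand the product and use $(\sum_ia_i)^\alpha\le\sum_ia_i^\alpha$. We then integrate against the factorial moment measures of $\Pi$. Since $1+k\alpha=q$, that factor is at most
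\[
\sum_{n\ge0}\Big(S\int(1+r)^q\rho(\dd r)\Big)^n.
\]
Both bounds are independent of $X$ and $t$, and they are finite if $S$ is small.

It remains to show that $S\to0$ as $|\lambda|\to\infty$. The coordinates of $X_s$ are independent. The $i$-th is a difference of two independent Poisson variables, one of which has mean $s\kappa e^{|\lambda_i|}/(2d)$. Hence, with $C$ depending only on $d$ and $\kappa$,
\[
g(s)\le\prod_{i=1}^d\min\big\{1,\,C(se^{|\lambda_i|})^{-1/2}\big\}.
\]
This tends to zero for each $s>0$ as $|\lambda|\to\infty$, and is bounded by $\min\{1,C^ds^{-d/2}\}$. Since $\alpha d/2>1$, dominated convergence completes the proof.
\end{proof}

\end{document}
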